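\documentclass[oneside,12pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ini}{in}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
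\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{$R$-equivalence and zero-cycles on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a field $k$ of characteristic $0$, and let $A_0(X)$ be the Chow group of zero-cycles of degree $0$ on a smooth compactification $X$ of $G$. We answer the question whether the natural map $G(k)/R\to A_0(X)$ is bijective. It is bijective for every $G$ if $k$ is a $p$-adic field or a totally imaginary number field. Over any number field it is surjective, and $A_0(X)$ is the first Galois cohomology group of a flasque torus. The proof uses transfers along curves, obtained from the norm principle.

We also show that for general fields the answer is negative. Surjectivity fails for a $6$-dimensional torus over $\CC(x,y)$ or $\CC((x))((y))$, and for a $5$-dimensional torus over $\CC(x,y,z)$.
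\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, let $G$ be a connected reductive $k$-group, and let $X$ be a smooth projective variety containing $G$ as a dense open subset. We denote by $A_0(X)$ the kernel of the degree map on $\CH_0(X)$, and by $G(k)/R$ the group of $R$-equivalence classes. Points joined by a rational curve are rationally equivalent, so there is a map of sets
$$
c:G(k)/R\to A_0(X),\qquad g\mapsto [g]-[1].
$$
Both sides are stable birational invariants. In particular, the choice of $X$ is irrelevant, and our results apply to any connected linear group through its reductive quotient.

Fix a \emph{flasque resolution} of $G$ in the sense of~\cite{CT08}, that is, a central extension
\begin{equation}\label{eq:res}
1\to S\to H\to G\to 1,
\end{equation}
where $S$ is a flasque torus and $H$ is \emph{quasi-trivial}: an extension of a quasi-trivial torus by a simply connected semisimple group. The $S$-torsor $H\to G$ extends to $X$ by~\cite[Theorem 2.2]{CTS87}. Its fibers give maps $\psi:X(F)\to H^1(F,S)$ for all fields $F\supseteq k$, which are homomorphisms on $G(F)$. By~\cite[Proposition 12]{CTS77} they induce a homomorphism
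$$
\psi:A_0(X)\to H^1(k,S),\qquad \sum n_PP\mapsto\sum n_P\cores_{k(P)/k}\psi(P).
$$

If $G$ is a torus, then $\psi\circ c$ is bijective by a theorem of J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc~\cite{CTS77}, so $c$ is injective. The problem is whether $c$ is surjective; see~\cite[\S 4]{CT05} and the survey~\cite[\S 3]{Ku}. A. Merkurjev~\cite{Me} proved that it is for tori of dimension at most $3$, over any field. For an arbitrary $G$ over a $p$-adic field, Colliot-Th\'el\`ene~\cite{CT05} showed that $A_0(X)$ is the sum of a finite group and a $p$-primary group of finite exponent. S. Saito and K. Sato~\cite{SS} extended this to rationally connected varieties. These theorems do not determine the group, even away from $p$.

We show that the answer depends on the field. Over arithmetic fields it is positive, for all reductive groups.

\begin{thm}\label{thm:local}
Let $k$ be a finite extension of $\QQ_p$, and let $G$ be a connected reductive $k$-group. Then both maps
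$$
G(k)/R\xrightarrow{\ c\ }A_0(X)\xrightarrow{\ \psi\ }H^1(k,S)
$$
are group isomorphisms.
\end{thm}

\begin{thm}\label{thm:global}
Let $k$ be a number field, and let $G$ be a connected reductive $k$-group. Then $\psi:A_0(X)\to H^1(k,S)$ is an isomorphism, and $c$ is a surjective homomorphism. If $k$ is totally imaginary or $G$ is a torus, then $c$ is an isomorphism.
\end{thm}

Our starting point is the method of A. Stavrova~\cite{St}. V. Chernousov and A. Merkurjev~\cite{ChM} had derived norm maps on $G(-)/R$ for field extensions from the norm principle. Stavrova observed that a norm principle valid over all fields gives transfers in families, which can then be paired with divisors on a curve. She used this to prove rigidity for non-stable $K_1$-functors. We use it to show that $c$ takes corestriction to push-forward of cycles. The families are built from Brauer classes on explicit $p$-adic curves, and the norm principle brings them down to the ground field. For wildly ramified extensions we also use Weil restriction of cycles, in the spirit of~\cite{Ka}.

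Combining the two theorems with class field theory, we obtain the following statement.

\begin{cor}\label{cor:Br}
$(i)$ If $k$ is a $p$-adic field, then the evaluation pairing
$$
A_0(X)\times \Br(X)/\Br(k)\to\QQ/\ZZ
$$
is perfect.

$(ii)$ If $k$ is a number field, then there is an exact sequence
$$
0\to\Sha^1(k,S)\to A_0(X)\to\bigoplus_{v\nmid\infty}A_0(X_{k_v})\to\Hom\bigl(\Br(X)/\Br(k),\QQ/\ZZ\bigr).
$$
\end{cor}

The sequence in $(ii)$ is the analogue of the one conjectured for rational surfaces in~\cite{CTS81}. Exactness at the direct sum also follows from the work of Y. Liang~\cite{Lia}. The new part is the description of the kernel.

In the opposite direction, over fields of iterated Laurent series the Chow group detects the whole group algebra of $G(k)/R$.

\begin{thm}\label{thm:laurent}
Let $F=\CC((x_1))\ldots((x_n))$, let $\ell$ be a prime, and let $T$ be an anisotropic $F$-torus split by an extension of $\ell$-power degree. Let $X$ be a smooth compactification of $T$. Then there is a homomorphism
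$$
\CH_0(X)\to\FF_\ell[T(F)/R]
$$
that takes every $t\in T(F)$ to the basis element given by its class. Consequently, if $T(F)/R$ has order $r$, then $A_0(X)$ has a quotient of order $\ell^{r-1}$. If $r>2$, then $c$ is neither surjective nor a homomorphism.
\end{thm}

\begin{cor}\label{cor:counter}
The map $c$ is neither surjective nor a homomorphism for some $6$-dimensional torus over $\CC(x,y)$ and over $\CC((x))((y))$, and for some $5$-dimensional torus over $\CC(x,y,z)$.
\end{cor}

Note that $\CC((x))((y))$ has cohomological dimension $2$ and satisfies local class field theory. Thus Theorem~\ref{thm:local} is not a formal consequence of these properties. We do not know whether Merkurjev's theorem holds in dimension $4$.

\section{Transfers along curves}

All fields have characteristic $0$. For a finite extension $L/k$ we write $\tr_{L/k}$ for the push-forward $\CH_0(X_L)\to\CH_0(X)$. We use freely that $\CH_0(X)$ is generated by the closed points of $G$, that $\CH_0$ of smooth projective varieties is functorial for rational maps, and that connected linear groups are unirational. For the duality theorems for tori we refer to~\cite[Ch. I]{Mi}. The other known facts that we need are collected in the next statement.

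\begin{thm}\label{thm:known}
$(i)$ If $k$ is a $p$-adic field or a totally imaginary number field, then $\psi:G(k)/R\to H^1(k,S)$ is bijective.

$(ii)$ If $k$ is a number field, then $\psi:G(k)\to H^1(k,S)$ is surjective, and $H$ satisfies weak approximation.

$(iii)$ If $S$ splits over a cyclic extension of a field $F\supseteq k$, then $H^1(F,S)=0$.

$(iv)$ For any field $F\supseteq k$ one has $\psi(X(F))=\psi(G(F))$.
\end{thm}
\begin{proof}
Claims $(i)$ and $(ii)$ are in~\cite[Th\'eor\`eme 8.4 and \S 9]{CT08}; the results on $R$-equivalence go back to~\cite{Gi,BK}. Claim $(iii)$ is the theorem of Endo and Miyata, see~\cite{CTS77}. For $(iv)$, note that the $H$-torsor on $X$ induced by our $S$-torsor is trivial over $G$. By~\cite{CTO} it is trivial Zariski locally. Hence $\psi(X(F))$ lies in the kernel of $H^1(F,S)\to H^1(F,H)$, which is $\psi(G(F))$.
\end{proof}

We say that $G$ is \emph{of type $A$} if all components of its Dynkin diagram are of type $A$. Tori are included.

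\begin{lem}\label{lem:norm}
Assume that $G$ is of type $A$. For any field $F\supseteq k$ and any \'etale $F$-algebra $F'$ one has $\cores_{F'/F}\psi(G(F'))\subseteq\psi(G(F))$.
\end{lem}
\begin{proof}
Embed $S$ into a quasi-trivial torus $T_1$, and set $T_2=T_1/S$ and $H'=(H\times T_1)/S$. The projection $H'\to G$ has kernel $T_1$, so it is surjective on points over fields. Let $\mu:H'\to T_2$ be the other projection. The maps $H'(F)\to H^1(F,S)$ through $G(F)$ and through $T_2(F)$ agree up to sign, and the connecting map of $T_2$ takes norms to corestrictions. It remains to apply the norm principle $N_{F'/F}\,\mu(H'(F'))\subseteq\mu(H'(F))$. By~\cite[Theorem 1.1]{BM} it holds for all reductive groups with no components $D_l$ ($l\ge4$), $E_6$ or $E_7$.
\end{proof}

\begin{defn}
Let $\cO$ be the semilocal ring of a smooth projective $k$-curve $C$ at a finite set of closed points. A class $\eta\in H^1(\cO,S)$ is \emph{admissible} if its value at every generic point $\Spec F$ of $\Spec\cO$ belongs to $\psi(G(F))$.
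\end{defn}

Admissible classes form a group and are stable under pull-back. If $G$ is of type $A$, then by Lemma~\ref{lem:norm} they are also stable under corestriction along finite \'etale maps. These are the transfers that we will use.

For the rest of this section $k$ is a $p$-adic field. We denote by $v$ its normalized valuation, extended to $\bar k$. For a finite extension $L/k$ and $\xi\in H^1(L,S)$ we set
$$
\cl{\xi}=[g]-[1]\in A_0(X_L),\qquad\mbox{where }g\in G(L),\ \psi(g)=\xi.
$$
This is well defined by Theorem~\ref{thm:known} $(i)$.

\begin{lem}\label{lem:relation}
Let $\eta\in H^1(\cO,S)$ be admissible, and let $\sum n_PP$ be a principal divisor on $C$ supported in $\Spec\cO$. Then $\sum n_P\tr_{k(P)/k}\cl{\eta(P)}=0$.
\end{lem}
\begin{proof}
There is a morphism $g:C\to X$ such that $\psi(g)=\eta$ generically. Let $L=k(P)$. Completing at $P$ and using the injectivity of $H^1(L,S)\to H^1(L((s)),S)$, we get $\psi(g(P))=\eta(P)$. The $R$-equivalence classes in $X(L)$ are open~\cite{Ko}, so $g(P)$ is $R$-equivalent to a point of $G(L)$. Hence $[g(P)]-[1]=\cl{\eta(P)}$. Now push the divisor forward along $g$.
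\end{proof}

\begin{lem}\label{lem:TN}
Let $K/k$ be a Galois extension splitting $S$, and let $L/k$ be finite.

$(i)$ If $[K:k]$ divides $[L:k]$, then the restriction $H^1(k,S)\to H^1(L,S)$ is zero.

$(ii)$ If $L$ and $K$ are linearly disjoint, then $\cores_{L/k}:H^1(L,S)\to H^1(k,S)$ is bijective.
\end{lem}
\begin{proof}
By the Tate--Nakayama theorem every element of $H^1(k,S)$ is a cup product with the fundamental class in $\Br(K/k)$. In case $(i)$ this class dies over $L$. In case $(ii)$ the corestriction is dual to the restriction $H^1(k,\hat S)\to H^1(L,\hat S)$, and both of these groups equal $H^1(\Gal(K/k),\hat S)$.
\end{proof}

We call a finite Galois extension $K/k$ \emph{adapted} to $\xi\in H^1(k,S)$ if it splits both $S$ and some torus $T\subseteq G$ with $\xi\in\psi(T(k))$. Adapted extensions exist, because the fibers of $\psi$ are Zariski dense and so contain regular semisimple elements. If $K$ is adapted to $\xi$, then $Kk'$ is adapted to $\xi_{k'}$.

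The following lemma is our source of admissible classes. Given a function $f$ on $C$ and $P\in C(k)$, let $\nu_P(f)$ be the valuation of the leading coefficient of $f$ with respect to a local parameter at $P$. If $n$ divides the order of $f$ at $P$, then $\nu_P(f)$ is well defined modulo $n$.

\begin{lem}\label{lem:family}
Let $K/k$ be adapted to $\xi$, of degree $n$. Assume that $C$ is geometrically connected, and that $f\in k(C)^\times$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] The divisor of $f$ is divisible by $n$.
\item[(b)] For almost all closed points $Q$ of $C_K$ one has $[M:K]\,v(f(Q))\in\ZZ$, where $M=K(Q)$.
\end{enumerate}
Then for any $\cO$ there is an admissible $\eta\in H^1(\cO,S)$ such that $\eta(P)=\nu_P(f)\,\xi$ for all $k$-points $P$ of $\Spec\cO$.
\end{lem}
\begin{proof}
Let $\chi$ be the unramified character of $k$ sending Frobenius to $1/n$. By (a), the cyclic algebra $\beta=(\chi,f)$ lies in $\Br(C)$. Its invariant at a point $Q$ as in (b) is
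$$
v\bigl(N_{M/k}f(Q)\bigr)/n=[M:K]\,v(f(Q))=0\in\QQ/\ZZ.
$$
Thus $\beta_K$ is orthogonal to $\Pic(C_K)$. By Lichtenbaum's duality $\Br(C_K)\cong\Hom(\Pic(C_K),\QQ/\ZZ)$~\cite{Li}, we have $\beta_K=0$. Since $\cO_K=\cO\otimes_kK$ is semilocal, $\beta$ defines an element of $H^2(\Gamma,\cO_K^\times)$, where $\Gamma=\Gal(K/k)$.

Write $\xi=\psi(x)$ with $x\in T(k)$ and $T$ split by $K$. Let $T_*$ be the cocharacter lattice, and let $u\in H^2(\Gamma,K^\times)$ be the fundamental class. By the Tate--Nakayama theorem, the image of $x$ in $T(k)/N_{K/k}T(K)$ equals $a\cup u$ for some $a\in\hat H^{-2}(\Gamma,T_*)$. Choose $t\in T(\cO)$ representing $a\cup\beta\in\hat H^0(\Gamma,T(\cO_K))$. At a $k$-point $P$ we have $\beta(P)=\nu_P(f)u$. Hence $t(P)\equiv x^{\nu_P(f)}$ modulo norms from $K$. These norms are $R$-equivalent to $1$, so $\eta=\psi(t)$ is as required.
\end{proof}

Since $[M:k]\,v(M^\times)\subseteq\ZZ$, condition (b) holds at $Q$ whenever
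\begin{equation}\label{eq:b}
v(f(Q))\in\ZZ+n\,v(M^\times).
\end{equation}

\section{Proof of Theorem~\ref{thm:local}}

In this section $k$ is a $p$-adic field. By Theorem~\ref{thm:known} $(i)$ it is enough to show that $c$ is surjective. The big cell attached to a minimal parabolic $k$-subgroup is the product of a Levi subgroup and an affine space, so we can replace $G$ by this Levi subgroup. Its derived group is anisotropic, hence of type $A$ by~\cite{Kn}. From now on we assume only that $G$ is of type $A$, a condition preserved by extension of $k$.

\begin{lem}\label{lem:add}
For all $\xi,\xi'\in H^1(k,S)$ one has $\cl{\xi+\xi'}=\cl{\xi}+\cl{\xi'}$.
\end{lem}
\begin{proof}
Let $K$ be adapted to both classes, of degree $n$, and let $N\ge4$ be a multiple of $n$. It suffices to check the identity over two extensions of coprime degrees. So we may assume that the residue field has at least $N$ elements.

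Let $\pi$ be a uniformizer. Choose integers $a_1,\ldots,a_N$ of $k$ with distinct residues, and consider the smooth projective curve
\begin{equation}\label{eq:curve}
C:\quad \pi y^N=(z-a_1)\cdots(z-a_N).
\end{equation}
Let $P_i$ be the point $z=a_i$, $y=0$. For $i\ne j$ the function $f=(z-a_i)/(z-a_j)$ has divisor $NP_i-NP_j$. At any other affine point, $v(f)$ is $0$ or $\pm(1+Nv(y))$, so~\eqref{eq:b} holds. Moreover, $\nu_P(f)$ equals $1$ at $P_i$, equals $-1$ at $P_j$, and equals $0$ at the remaining $P_l$.

By Lemma~\ref{lem:family}, applied twice, there is an admissible class with values $\xi+\xi',-\xi,-\xi',0,\ldots,0$ at $P_1,\ldots,P_N$. Since
\begin{equation}\label{eq:div}
\divi\bigl(y/(z-a_N)\bigr)=P_1+\cdots+P_N-NP_N,
\end{equation}
Lemma~\ref{lem:relation} gives $\cl{\xi+\xi'}+\cl{-\xi}+\cl{-\xi'}=0$. The case $\xi'=0$ shows that $\cl{-\xi}=-\cl\xi$, and the claim follows.
\end{proof}

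For an \'etale $k$-algebra $E$ and $\xi\in H^1(E,S)$ set
$$
\delta_{E/k}(\xi)=\tr_{E/k}\cl\xi-\cl{\cores_{E/k}\xi}\in A_0(X).
$$
This map commutes with extension of $k$. By Lemma~\ref{lem:add} it is additive, and it vanishes if $E$ is split. Let $E/k$ be cyclic of prime degree $\ell$. Then $\delta_{E/k}$ dies over $E$, hence it is killed by $\ell$. Therefore, \emph{in proving that $\delta_{E/k}(\xi)=0$ we may replace $k$ by any extension of degree prime to $\ell$.}

We will use the following formula. Let $\eta\in H^1(\cO\otimes_kE,S)$, and let $P$ be a closed point with residue field $E$, given by $Q\in C(E)$. Then
\begin{equation}\label{eq:cor}
(\cores_{E/k}\eta)(P)=\sum_{\sigma\in\Gal(E/k)}\sigma\bigl(\eta(\sigma^{-1}Q)\bigr).
\end{equation}

\begin{lem}\label{lem:tame}
If $E/k$ is cyclic of prime degree $\ell\ne p$, then $\delta_{E/k}=0$.
\end{lem}
\begin{proof}
Let $K/E$ be adapted to $\xi\in H^1(E,S)$, of degree $n$. We apply Lemma~\ref{lem:family} over $E$, so now $v$ is normalized on $E$.

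Assume first that $E/k$ is unramified. Let $N\ge\ell+2$ be a multiple of $n$. After enlarging the residue field of $k$, we can choose integers $a_1,\ldots,a_N$ of $E$ with distinct residues, such that $a_1,\ldots,a_\ell$ are conjugate over $k$ and the others lie in $k$. With $\pi\in k$, the curve~\eqref{eq:curve} is defined over $k$, and $P_1,\ldots,P_\ell$ form one closed point $P$. On $C_E$ there is an admissible class with value $\xi$ at $P_1$, value $-\xi$ at $P_{\ell+1}$, and value $0$ at the other $P_i$. Its corestriction is admissible. It has value $\xi$ at $P$, value $-\cores\xi$ at $P_{\ell+1}$, and value $0$ at $P_i$ for $i>\ell+1$. Lemma~\ref{lem:relation} and~\eqref{eq:div} give $\delta_{E/k}(\xi)=0$.

Assume now that $E/k$ is ramified. Then $k$ contains a primitive $\ell$-th root of unity $\zeta$, and $E=k(\theta)$, where $\theta^\ell=\pi$ is a uniformizer of $k$. Set $N=n(\ell-1)$, and let $C$ be the smooth projective model of
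$$
y^N=\frac{z^\ell-\pi}{z(z-\zeta)\cdots(z-\zeta^{\ell-1})}.
$$
Denote by $P_a$ the unique point above a zero or pole $z=a$ of the right hand side. The function $f=(z-\theta)/(z-\zeta)$ on $C_E$ has divisor $NP_\theta-NP_\zeta$. Its valuation at a point is as follows:
$$
\begin{array}{ll}
0 &\mbox{if }v(z)<0;\\
0\mbox{ or }Nv(y)&\mbox{if }v(z)=0;\\
v(z)=nv(y)&\mbox{if }0<v(z)<1;\\
1\mbox{ or }Nv(y)+2-\ell\quad&\mbox{if }v(z)\ge1.
\end{array}
$$
So~\eqref{eq:b} holds. We have $\nu_P(f)=2-\ell$ at $P_\theta$. We have $\nu_P(f)=1$ at the other conjugates of $P_\theta$ and at $P_0$, and $\nu_P(f)=0$ at all $P_{\zeta^i}$.

Let $\eta$ be the corestriction of the class given by Lemma~\ref{lem:family}, and let $P$ be the closed point of $C$ below $P_\theta$. By~\eqref{eq:cor}, $\eta(P)=(2-\ell)\xi+\sum_{\sigma\ne1}\sigma\xi$. Hence $\tr_{E/k}\cl{\eta(P)}=\tr_{E/k}\cl\xi$. Also, $\eta(P_0)=\cores\xi$ and $\eta(P_{\zeta^i})=0$. It remains to apply Lemma~\ref{lem:relation} to $\divi(y)=P-P_0-\sum_{i=1}^{\ell-1}P_{\zeta^i}$.
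\end{proof}

The case $\ell=p$ needs some preparation. Let $E$ be a $p$-adic field containing a primitive $p$-th root of unity $\zeta$, with normalized valuation $v$, and set $\lambda=\zeta-1$. Let $K/E$ be a finite extension. Denote by $E^t$ and $K^t=KE^t$ the maximal tamely ramified extensions. If $M$ is one of these two fields and $u\in M$, $v(u)>0$, then:
\begin{enumerate}
\item[(K1)] if $v(u)\ge v(\lambda^p)$, then $1+u$ is a $p$-th power in $M$;
\item[(K2)] if $v(u)<v(\lambda^p)$ and $1+u$ is a $p$-th power in $M$, then $v(u)\in p\,v(M^\times)$.
\end{enumerate}
Indeed, (K1) is Hensel's lemma for $(1+\lambda z)^p=1+u$, the residue field being algebraically closed. In (K2), if $x^p=1+u$, then all factors of $u=\prod_j(x-\zeta^j)$ have the same valuation.

Call $u\in E^t$ \emph{critical} if $0<v(u)<v(\lambda^p)$, $v(u)\notin p\,v(E^{t\times})$, and $1+u$ is a $p$-th power in $K^t$. By (K2), critical elements of different valuations give different classes $1+u$ modulo $p$-th powers in $E^t$. Only finitely many classes die in the finite extension $K^t$. Hence \emph{critical elements have only finitely many valuations}. A tame base change does not affect $E^t$ and $K^t$. So after a sufficiently ramified tame base change we have:
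\begin{equation}\label{eq:star}
\mbox{no critical element has the valuation of a uniformizer of }E.
\end{equation}

\begin{lem}\label{lem:kummer}
Assume~\eqref{eq:star}, and let $\varpi$ be a uniformizer of $E$. There is a power $m$ of $p$ with the following property. If $b\in K^t$ is integral and $1+\varpi b^m$ is a $p$-th power in $K^t$, then $v(\varpi b^m)\ge v(\lambda^p)$.
\end{lem}
\begin{proof}
Let $\mathfrak o$ be the ring of integers of $K$, let $\theta$ be a uniformizer, and normalize $v_K$ by $v_K(\theta)=1$. Then $v_K(K^{t\times})=\ZZ_{(p)}$. Set $e=v_K(\lambda^p)$, and fix a power $r\ge e$ of $p$. We claim that there are a power $m\ge p$ of $p$ and polynomials $y\in1+\theta\mathfrak o[b]$, $c_i\in\mathfrak o[b]$ such that
\begin{equation}\label{eq:normal}
1+\varpi b^m\equiv y^p\Bigl(1+\sum_{0<i<e,\ p\nmid i}c_i^r\theta^i\Bigr)\pmod{\theta^e}.
\end{equation}
Modulo $\theta$ this holds with $m=1$ and $y=1$. Suppose that it holds modulo $\theta^j$ for some $j<e$, with the sum taken over $i<j$, and let $d(b)\theta^j$ be the difference of the two sides. Substitute $b^r$ for $b$. Since the residue field is perfect, $d(b^r)\equiv a(b)^r$ modulo $\theta$ for some $a\in\mathfrak o[b]$. If $p\nmid j$, set $c_j=a$. If $p\mid j$, multiply $y$ by $1+a^{r/p}\theta^{j/p}$. The $p$-th power of this factor is $1+a^r\theta^j$ modulo $\theta^{j+1}$, because $j<e$. This proves the claim by induction.

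Let $\Omega$ be the set of integral $b\in K^t$ such that $1+\varpi b^m$ is a $p$-th power. A non-zero term $c_i(b)^r\theta^i$ has valuation in $i+r\ZZ_{(p)}$. These valuations are pairwise distinct and lie outside $p\ZZ_{(p)}$. By~\eqref{eq:normal}, (K1) and (K2),
$$
b\in\Omega\quad\Longleftrightarrow\quad v_K(c_i(b))\ge(e-i)/r\ \mbox{ for all }i.
$$
Here $0<(e-i)/r<1$, so only the reductions $\bar c_i$ modulo $\theta$ matter.

Suppose that $\Omega$ contains a unit. Then it contains the root of unity $\omega$ of order prime to $p$ with the same residue. So $\varpi\omega^m$ is critical, which contradicts~\eqref{eq:star}.

Let $b\in\Omega$ with $v(b)>0$. Then $\min(v_K(c_i(b)),1)=\min(m_iv_K(b),1)$, where $m_i\le\infty$ is the order of $\bar c_i$ at $0$. Hence $\Omega$ contains all $b'$ with $v(b')\ge v(b)$. If $v(\varpi b^m)<v(\lambda^p)$, then by taking $b'\in E^t$ we get critical elements $\varpi b'^m$ of infinitely many valuations. This is impossible.
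\end{proof}

Let $B$ be the semilocal ring of $\Pro^1_k$ at the points $w=0$ and $w=\infty$.

\begin{lem}\label{lem:cover}
Let $E/k$ be a finite extension containing $\zeta$. Let $K/E$ be adapted to $\xi\in H^1(E,S)$ and satisfy~\eqref{eq:star}. Let $\varpi$ be a uniformizer of $E$, and set $L=E(\sqrt[p]{1+\varpi})$ and $\tau=v(\lambda^p)$. Then there are a finite \'etale $B\otimes_kE$-algebra $\cO$ of degree $p$ and an admissible class $\eta\in H^1(\cO,S)$ with the following properties. The fiber of $\cO$ at $0$ is the field $L$. The fiber at $\infty$ is $E^p$, and there $\eta$ takes the values $(1-\tau)\xi,0,\ldots,0$.
\end{lem}
\begin{proof}
Let $n=[K:E]$ and $N=pnm$, with $m$ as in Lemma~\ref{lem:kummer}. Choose a polynomial $h(w)$ of degree $pn$ over the integers of $E$, with $h(0)=1$, whose reduction is irreducible of degree $pn$. Let $C$ be the smooth projective model of
$$
x^p=1+u,\qquad u=\varpi h(w)^{-N}.
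$$
The reduction of $h$ is separable, so the zeros of $1+u$ are simple, and $C$ is geometrically connected. Let $\cO$ be the semilocal ring of $C$ above $w=0,\infty$. It is \'etale and has the required fibers; note that $[L:E]=p$ by (K2).

Set $f=(x-1)/\lambda$. Its poles have order $N/p$. Its only zero is the point $w=\infty$, $x=1$, of order $pnN$, and there $\nu_P(f)=1-v(p\lambda)=1-\tau$. At the other points above $\infty$ the value of $f$ is a unit. By Lemma~\ref{lem:family} it remains to check condition (b) at a point $(w,x)$ with residue field $M\supseteq K$.

We have $v(u)=1-Nv(h(w))$. If $v(u)\ge\tau$, then $v(f)$ is $0$ or $v(u)-\tau$, and~\eqref{eq:b} holds. If $v(u)<\tau$, then
$$
v(f)=v(u)/p-v(\lambda)\in 1/p+\ZZ+n\,v(M^\times),
$$
and we must show that $p$ divides $[M:K]$. Suppose that it does not. Then $M\subseteq K^t$, and the residue degree of $M/E$ is not divisible by $pn$. So $h$ has no root in the residue field of $M$, and $v(h(w))\le0$. Thus $b=h(w)^{-pn}$ is integral, and $x^p=1+\varpi b^m$. This contradicts Lemma~\ref{lem:kummer}.
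\end{proof}

\begin{lem}\label{lem:wild}
If $E/k$ is cyclic of degree $p$, then $\delta_{E/k}=0$.
\end{lem}
\begin{proof}
Let $\xi\in H^1(E,S)$ have order $o$, and let $d$ be the degree of the minimal splitting field of $S_E$. We argue by lexicographic induction on $(d,o)$, for all extensions $E/k$ simultaneously. The element $\delta_{E/k}(\xi)$ is killed by $o$ and by $p$, so we may assume that $p\mid o$. A base change of degree prime to $p$ does not increase $d$ or $o$. Hence we may also assume that $\zeta\in k$, that $s=[k:\QQ_p]\ge2$, and that some $K/E$ adapted to $\xi$ satisfies~\eqref{eq:star}.

First we choose $\varpi$. The elements $1+\varpi$ generate the group of principal units of $E$, whose image in $E^\times/E^{\times p}$ has dimension $ps+1$. By the inflation--restriction sequence, the $\Gal(E/k)$-invariants of $E^\times/E^{\times p}$ have dimension at most $\dim k^\times/k^{\times p}=s+2$. Since $s+2<ps+1$, some class $1+\varpi$ is not invariant. Then the line that it spans is not invariant either. So $L=E(\sqrt[p]{1+\varpi})$ is not normal over $k$.

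Take $\cO$ and $\eta$ from Lemma~\ref{lem:cover}, and let $\xi'\in H^1(L,S)$ be the value of $\eta$ above $0$. Applying $\psi$ to the relation of Lemma~\ref{lem:relation} for $\divi(w)$, we get
\begin{equation}\label{eq:xi'}
\cores_{L/E}\xi'=(1-\tau)\xi.
\end{equation}

Let $D$ be the Weil restriction of $\Spec\cO$ from $B\otimes_kE$ to $B$. It is finite \'etale over $B$, and there is a canonical finite \'etale map $j:D_E\to\Spec\cO$. For $a\in\{0,\infty\}$ set
$$
\Theta(a)=\sum_F\tr_{F/k}\,\delta_{E\otimes F/F}\bigl(j^*\eta|_{E\otimes F}\bigr),
$$
where $F$ runs over the residue fields of the fiber $D_a$. The classes $j^*\eta$ on $D_E$ and $\cores_{E/k}j^*\eta$ on $D$ are admissible. Applying Lemma~\ref{lem:relation} to each of them and to $\divi(w)$, and subtracting, we obtain
$$
\Theta(\infty)=\Theta(0).
$$
In both sums the terms with $F\supseteq E$ vanish.

The geometric points of $D_\infty$ are the maps from $\Gal(E/k)$ to a set of $p$ elements. The $p$ constant maps are $k$-points, and all other points have residue field $E$. Since $p\mid\tau$, we get $\Theta(\infty)=\delta_{E/k}((1-\tau)\xi)=\delta_{E/k}(\xi)$.

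Consider a term of $\Theta(0)$ such that $E'=E\otimes F$ is a field. Then $j$ embeds $L$ into $E'$ over $E$, and the term is $\tr_{F/k}\delta_{E'/F}(\xi'_{E'})$. A generator of $\Gal(E'/F)$ restricts to a generator of $\Gal(E/k)$, so it moves $L$ to a different cyclic extension of $E$. Hence $p$ divides $[E':L]$. If the minimal splitting field of $S_{E'}$ has degree less than $d$, the term vanishes by induction. Otherwise $\cores_{E'/E}$ is injective by Lemma~\ref{lem:TN}. By~\eqref{eq:xi'} it sends $\xi'_{E'}$ to $[E':L](1-\tau)\xi$. So $\xi'_{E'}$ has order less than $o$, and the term again vanishes by induction. Thus $\delta_{E/k}(\xi)=\Theta(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Any $\alpha\in A_0(X)$ is an integral combination of elements $\tr_{L_i/k}\cl{\xi_i}$. Let $F/k$ be a finite Galois extension containing all $L_i$. Let $\ell$ be a prime, and let $k'$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal(F/k)$. Each factor of $L_i\otimes_kk'$ is a tower of cyclic extensions of degree $\ell$ over $k'$. By Lemmas~\ref{lem:add}, \ref{lem:tame} and~\ref{lem:wild}, the element $\alpha-\cl{\psi(\alpha)}$ dies over $k'$. So it is killed by an integer prime to $\ell$. Since $\ell$ is arbitrary, $\alpha=\cl{\psi(\alpha)}$, and $c$ is surjective.
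\end{proof}

\section{Proof of Theorem~\ref{thm:global} and Corollary~\ref{cor:Br}}

Let $k$ be a number field. We will represent an element of $\ker\psi$ by a single closed point which is $R$-equivalent to $1$. The use of Hilbert's irreducibility theorem to pass from zero-cycles to closed points is a standard device, see e.g.~\cite{Lia}. We may assume that $\dim G\ge2$, since otherwise $G$ is rational.

Let $K/k$ be the minimal splitting field of $S$. Set $\Gamma=\Gal(K/k)$ and $N=2|\Gamma|$. Let $\Sigma$ consist of the archimedean places and the places ramified in $K$.

By a \emph{cycle} over a field $F\supseteq k$ we mean a pair $z=(L,x)$, where $L$ is an \'etale $F$-algebra and $x\in X(L)$. It has a class $[z]\in\CH_0(X_F)$. Its \emph{type} $\tp(z)$ is the isomorphism class of the pair $(L,\psi(x))$. We view types as elements of the free abelian group generated by the connected ones. A \emph{family} of cycles is a finite \'etale cover of a variety $U$ together with a morphism to $X$. If $U$ is open in $\Aff^1$, we call it a \emph{pencil}. All fibers $z_s$, $s\in U(F)$, of a pencil have the same class.

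For a family over $k_v$, the type of $z_s$ is locally constant on $U(k_v)$. Indeed, the cover and the torsor become constant over an \'etale neighbourhood of $s$.

\begin{lem}\label{lem:match}
Let $\alpha\in A_0(X)$ satisfy $\psi(\alpha)=0$. Then $\alpha=[z_+]-[z_-]$, where $z_\pm$ are cycles in $G$ that have the same type over $k_v$ for every $v\in\Sigma$.
\end{lem}
\begin{proof}
Represent $\alpha$ by a formal difference $z$ of cycles in $G$, and fix $v\in\Sigma$. Let $I$ be the group generated by the differences $\tp(z_s)-\tp(z_{s'})$ for all pencils over $k_v$. We first show that $\tp(z_{k_v})\in I$.

Let $L'$ be an \'etale algebra of degree $e$ over a finite extension $L$ of $k_v$, and let $x\in X(L)$. Join a monic polynomial defining $L'$ linearly to a split one. This gives
\begin{equation}\label{eq:const}
\tp(L',x)\equiv e\cdot\tp(L,x)\pmod I.
\end{equation}
For archimedean $v$ this suffices, because $\psi$ vanishes and $\deg\alpha=0$.

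For finite $v$ we have $\alpha_{k_v}=0$ by Theorem~\ref{thm:local}. In view of~\eqref{eq:const}, it is enough to treat the divisor of a finite map $f:C\to\Pro^1$, where $C$ is a smooth projective $k_v$-curve mapping to $X$. Henselize at $0$. We see that for small $s\ne0$ the fiber $f^{-1}(s)$ is a disjoint union indexed by the zeros $P$ of $f$. The part indexed by $P$ is an \'etale $k_v(P)$-scheme of degree $\mathrm{ord}_Pf$, on which $\psi$ is the restriction of $\psi(P)$. By~\eqref{eq:const}, the divisor of zeros has the type of $f^{-1}(s)$ modulo $I$. The same holds for the poles. Hence $\tp(z_{k_v})\in I$.

It remains to realize a generator $\tp(z_s)-\tp(z_{s'})$ of $I$ by a rationally trivial difference of cycles in $G$ over $k$, whose type is $0$ at the other places of $\Sigma$. By Theorem~\ref{thm:known} $(iv)$, we may assume that the pencil maps to $G$, after shrinking $U$ and moving $s,s'$ slightly. The pencil and $s,s'$ are defined over a smooth finitely generated $k$-subalgebra of $k_v$. The algebraic points are dense among the $k_v$-points of its spectrum. By local constancy, we may therefore assume that everything is defined over a finite extension $k'\subset k_v$ of $k$.

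Choose $s_1,s_1'\in k'$ that are close to $s,s'$ respectively at the place given by $k'\subset k_v$, and are both close to $s$ at all other places above $\Sigma$. Then $z_{s_1}-z_{s_1'}$, viewed over $k$, is as required.
\end{proof}

For an \'etale $k$-algebra $L$, let $G(L)_0$ be the set of $g\in G(L)$ such that $[g]=[1]$ in $\CH_0(X_L)$. Translations are birational automorphisms of $X_L$, so $[gx]=[x]$ for $g\in G(L)_0$ and $x\in G(L)$. Consider the following condition, which we will verify later.
\begin{enumerate}
\item[(D)] For every $L$, the closure of $G(L)_0$ in $\prod_{v\in\Sigma}G(L\otimes k_v)$ contains $\ker\psi$.
\end{enumerate}

\begin{lem}\label{lem:curve}
Assume {\rm(D)}, and let $\alpha\in A_0(X)$ satisfy $\psi(\alpha)=0$. Then there are a smooth projective geometrically connected curve $C\subseteq X$ through $1$ and a divisor $D$ on $C$ representing $\alpha$, such that $D\in N\Pic(C_{k_v})$ for all $v\in\Sigma$.
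\end{lem}
\begin{proof}
Take $z_\pm=(L_\pm,x_\pm)$ from Lemma~\ref{lem:match}, of common degree $d$. Multiplying $x_-$ by a general element $R$-equivalent to $1$, we may assume that it is a closed embedding avoiding $1$. Embed $X$ into a projective space. By Bertini's theorem, for some $r\ge2d$ there are $\dim X-1$ forms of degree $r$ that cut out a smooth curve $C_0\subset X$ through $z_-$ and $1$.

Let $V\subseteq R_{L_+/k}G$ be the open set of embeddings $x$ of $\Spec L_+$ that avoid $z_-$ and $1$. Any $2d+1$ distinct points impose independent conditions on forms of degree $r$. So the tuples of $\dim X-1$ forms vanishing at $x$, $z_-$ and $1$ form a vector bundle $\mathcal V\to V$. Let $\Omega_v\subseteq\mathcal V(k_v)$ be the set of points where the forms cut out a smooth curve, and $x-z_-$ is divisible by $N$ in the group of $k_v$-points of its Jacobian. This set is open, since multiplication by $N$ on the relative Jacobian is \'etale.

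Identify $L_+\otimes k_v$ with $L_-\otimes k_v$ so that $\psi(x_+)=\psi(x_-)$. Move $x_-$ slightly along $C_0$. We get a point $x_v$ in the image of $\Omega_v$ with $\psi(x_v)=\psi(x_+)$. This image is open. So by (D) there is $g\in G(L_+)_0$ such that the fiber of $\mathcal V$ at $gx_+$ meets every $\Omega_v$. Weak approximation in this fiber provides $C$, and we set $D=gx_+-z_-$.
\end{proof}

\begin{lem}\label{lem:inj}
If {\rm(D)} holds, then $\psi:A_0(X)\to H^1(k,S)$ is injective.
\end{lem}
\begin{proof}
Let $\alpha$, $C$ and $D$ be as in Lemma~\ref{lem:curve}. Let $d$ be a large multiple of $N$. We claim that for each $v\in\Sigma$ the linear system $|D+d[1]|$ contains a reduced divisor $D_v$ over $k_v$ with the following properties. The map $\psi$ vanishes on $D_v$. If $v$ is finite, $D_v$ has a $k_v$-point. If $v$ is real, it has no real points.

If $v$ is finite, let $D'$ be a sum of $N$ distinct $k_v$-points close to $1$. Then $\psi$ vanishes on $D'$, and $D'\in N\Pic(C_{k_v})$. If $v$ is archimedean, let $D'=0$. In both cases $D+d[1]-D'$ is linearly equivalent to $ND''$, where $D''$ is a reduced effective divisor of large degree. By the Riemann--Roch theorem there is a function $\varphi$ with polar divisor $ND''$ and with prescribed leading coefficients $a_Q$ at the points $Q\in D''$. We take $a_Q$ to be a uniformizer of $k_v(Q)$ if $v$ is finite, and $a_Q=-1$ otherwise.

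For small $\varepsilon\in k_v^\times$, the fiber $\varphi=\varepsilon^{-N}$ is the union of the schemes $\Spec k_v(Q)[u]/(u^N-a_Q)$. On each of them $\psi$ is the restriction of $\psi(Q)$. For finite $v$ it vanishes by Lemma~\ref{lem:TN} $(i)$. For real $v$ the fiber has no real points, since $N$ is even. We let $D_v$ be the sum of $D'$ and such a fiber disjoint from $D'$.

The universal divisor of $|D+d[1]|$ is a projective bundle over $C$, hence geometrically integral. We apply Hilbert's irreducibility theorem with weak approximation~\cite{Ek}. It gives a member of the system that is close to all $D_v$ and consists of one closed point $P\in G$, whose residue field $L$ is linearly disjoint from $K$. Then $L$ is totally imaginary. The class $\xi=\psi(P)\in H^1(L,S)$ vanishes at the places above $\Sigma$ by construction, and at all other places by Theorem~\ref{thm:known} $(iii)$. So $\xi\in\Sha^1(L,S)$, and $\cores_{L/k}\xi=\psi(\alpha)=0$.

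The corestriction on $\Sha^1$ is dual to the restriction $\Sha^2(k,\hat S)\to\Sha^2(L,\hat S)$. Each of these two groups consists of the classes in $H^2(\Gamma,\hat S)$ that die on all decomposition groups. All cyclic subgroups occur as decomposition groups over both fields. The non-cyclic ones for $k$ come from finite places $v\in\Sigma$. They also occur for $L$, since $L$ embeds into $k_v$. Conversely, every decomposition group for $L$ lies in one for $k$. Hence the restriction is bijective, and $\xi=0$.

By Theorem~\ref{thm:known} $(i)$, the point $P\in G(L)$ is $R$-equivalent to $1$. Thus $\alpha=[P]-d[1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Assume first that $G=H$ is quasi-trivial and $S=1$. Then $\Sigma$ is the set of archimedean places. By weak approximation, the regular semisimple elements of $H(L)$ are dense in $\prod_{v\in\Sigma}H(L\otimes k_v)$. Such an element lies in an $L$-torus $T$. In a flasque resolution $T_1\to T$, the torus $T_1$ is open in an affine space, and the map is surjective on real and complex points by Theorem~\ref{thm:known} $(iii)$. Hence our element is a limit of $L$-points that are $R$-equivalent to $1$. This proves (D). By Lemma~\ref{lem:inj}, the group $A_0$ vanishes for quasi-trivial groups over all number fields.

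Now let $G$ be arbitrary. By the previous case, the image of $H(L)$ in $G(L)$ lies in $G(L)_0$. The kernel of $\psi$ on $G(L\otimes k_v)$ is the image of $H(L\otimes k_v)$. So (D) follows from weak approximation for $H$, and $\psi$ is injective by Lemma~\ref{lem:inj}. The homomorphism $\psi\circ c$ is surjective by Theorem~\ref{thm:known} $(ii)$. It is bijective for totally imaginary $k$ by Theorem~\ref{thm:known} $(i)$, and for tori by~\cite{CTS77}. All claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Br}]
Up to a quasi-trivial factor, $S$ is independent of the resolution. By~\cite[\S 5]{CT08} we can choose~\eqref{eq:res} so that $\hat S=\Pic(X_{\bar k})$ and the torsor on $X$ is universal. Then $\Br(X)/\Br(k)=H^1(k,\hat S)$, and evaluation on $\alpha\in A_0(X)$ is, up to sign, the cup product with $\psi(\alpha)$. By Theorems~\ref{thm:local} and~\ref{thm:global}, claim $(i)$ becomes local duality for $S$, and claim $(ii)$ becomes the Poitou--Tate sequence.
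\end{proof}

\section{Tori over fields of Laurent series}

The argument of this section combines specialization to fixed points, as in~\cite{RY}, with the idea of linking fixed points through the equivariant $1$-skeleton, familiar in topology from~\cite{ChS}.

Let $F=\CC((x_1))\ldots((x_n))$, and let $K/F$ be a finite extension. Then $K$ is generated by the monomials $x^\gamma$, where $\gamma$ runs over a lattice $\Lambda$ with $\ZZ^n\subseteq\Lambda\subset\QQ^n$. The group $\Gamma=\Gal(K/F)$ is abelian, with character group $\Lambda/\ZZ^n$. Let $v:K^\times\to\Lambda$ be the lexicographic valuation. We call a subgroup $\Delta\subseteq\Gamma$ \emph{cocyclic} if $\Gamma/\Delta$ is cyclic.

Let $Y_0$ be a complex projective variety with an action of $\Gamma$, and let $Y$ be its twist by $K/F$. Then $Y(F)=Y_0(K)^\Gamma$, and reduction at $v$ gives a map $\spe:Y(F)\to Y_0(\CC)^\Gamma$.

\begin{lem}\label{lem:chain}
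For any morphism $\varphi:\Pro^1_F\to Y$ there are points
$$
\spe\varphi(0)=y_0,\ y_1,\ \ldots,\ y_r=\spe\varphi(\infty)
$$
of $Y_0^\Gamma$ such that each pair $y_{i-1},y_i$ lies in one connected component of $Y_0^{\Delta_i}$, for some cocyclic subgroup $\Delta_i$.
\end{lem}
\begin{proof}
Embed $Y_0$ into $\Pro(W)$, where $W$ is a representation of $\Gamma$. Then $\varphi$ is given by a polynomial $f=\sum f_jt^j$ with $f_j\in(W\otimes K)^\Gamma$. For $f_j\ne0$, let $\ini(f_j)\in W$ be the coefficient of the leading monomial $x^{v(f_j)}$. It is an eigenvector of $\Gamma$, with character $-v(f_j)$.

For $\gamma\in\QQ^n$ set $f_\gamma=\sum\ini(f_j)t^j$, where the sum is over those $j$ for which $v(f_j)+j\gamma$ is minimal. This is the leading coefficient of $f(x^\gamma t)$. So it satisfies the homogeneous equations of $Y_0$, and defines a morphism $\Pro^1_\CC\to Y_0$. The differences of the $v(f_j)$ occurring in $f_\gamma$ lie in the cyclic group $\ZZ\gamma\cap\Lambda$. Hence the image of this morphism is fixed pointwise by a cocyclic subgroup.

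Let $\gamma$ run over the values given by the edges of the Newton polygon of $f$. The resulting curves form a chain. Their end points are the points $[\ini(f_j)]$ attached to the vertices, and the first and last of these are $\spe\varphi(0)$ and $\spe\varphi(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
Let $K$ split $T$, with $\Gamma$ an $\ell$-group. Then $T$ is the twist of a complex torus $T_0$ with an action of $\Gamma$. We may take for $X$ the twist of a $\Gamma$-equivariant smooth projective toric compactification $X_0$ of $T_0$~\cite{CTHS}. Since $T$ is anisotropic, $T_0^\Gamma$ is finite, and no non-zero cone of the fan is $\Gamma$-stable. Hence $X_0^\Gamma=T_0^\Gamma$.

Let $\Pi$ be the quotient of $T_0^\Gamma$ by the subgroup generated by all $(T_0^\Delta)^\circ\cap T_0^\Gamma$ with $\Delta$ cocyclic. For a zero-cycle $D$ on $X_0$ set
$$
\Phi(D)=\sum_{t\in T_0^\Gamma}\mathrm{mult}_t(D)\,[t]\in\FF_\ell[\Pi].
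$$
An effective zero-cycle $z$ of degree $d$ on $X$ is an $F$-point of the twist of $\Sym^dX_0$. So it has a specialization $\spe(z)$, and $z\mapsto\Phi(\spe z)$ is additive. We show that this map respects rational equivalence. The zeros and the poles of a function on a curve are joined by a morphism $\Pro^1_F\to\Sym^dX$. By Lemma~\ref{lem:chain}, it is enough to show that $\Phi$ takes the same value on any two $\Gamma$-invariant cycles in one connected component of $(\Sym^dX_0)^\Delta$, with $\Delta$ cocyclic.

The variety $X_0^\Delta$ is smooth. Hence its connected component $Z$ through a point $t\in T_0^\Gamma$ meets $T_0$ exactly in $t(T_0^\Delta)^\circ$. So $Z$ is $\Gamma$-stable, and $Z^\Gamma$ maps to a single element $[Z]$ of $\Pi$. Non-trivial $\Gamma$-orbits have size divisible by $\ell$. Therefore, for a $\Gamma$-invariant cycle $D$,
$$
\Phi(D)=\sum_Z\deg(D|_Z)\,[Z],
$$
where $D|_Z$ is the part of $D$ supported in $Z$.

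Now $\deg(D|_Z)$ modulo $\ell$ is locally constant on $(\Sym^dX_0)^\Delta$ in the classical topology. Indeed, choose a $\Delta$-stable open neighbourhood $U$ of $Z$ whose closure avoids the rest of $X_0^\Delta$ and the rest of $D$. If $D'$ is $\Delta$-invariant and close to $D$, then
$$
\deg(D|_Z)=\deg(D'|_U)\equiv\deg(D'|_Z)\pmod\ell.
$$
Thus we obtain a homomorphism $\CH_0(X)\to\FF_\ell[\Pi]$. It sends $t\in T_0^\Gamma\subseteq T(F)$ to $[t]$.

Next we identify $\Pi$ with $T(F)/R$. Since $T$ is anisotropic, $T(F)$ is the product of $T_0^\Gamma$ and the kernel of reduction. This kernel is uniquely divisible, while $T(F)/R$ is killed by $|\Gamma|$. So $T_0^\Gamma$ surjects onto $T(F)/R$. For cocyclic $\Delta$ the twist of $(T_0^\Delta)^\circ$ splits over a cyclic extension, so it has only one $R$-equivalence class~\cite{CTS77}. Hence $\Pi$ surjects onto $T(F)/R$. The homomorphism just constructed shows that this surjection is injective.

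Finally, the image of $c$ has $r$ elements, and the subgroup that it generates maps onto the augmentation ideal of $\FF_\ell[\Pi]$. This ideal has order $\ell^{r-1}$, which exceeds $r$ if $r>2$. In that case the image of $c$ is not a subgroup.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
Let $K=F(\sqrt{x_1},\ldots,\sqrt{x_n})$, and let $\chi_1,\ldots,\chi_m$ be distinct non-trivial characters of $\Gamma=(\ZZ/2)^n$ that generate the character group. Let $\sigma\in\Gamma$ act on $(\CC^\times)^m$ by $t_i\mapsto t_i^{\chi_i(\sigma)}$. Set
$$
T_0=(\CC^\times)^m\big/\bigl\{\epsilon\in\{\pm1\}^m:\ \epsilon_1\cdots\epsilon_m=1\bigr\}.
$$
The twist $T$ is anisotropic. A point $t$ is fixed by $\Gamma$ if and only if all $t_i^2=\pm1$ and the product of the $\chi_i$ with $t_i^2=-1$ is trivial. The non-trivial tori $(T_0^\Delta)^\circ$ with $\Delta$ cocyclic are the $m$ coordinate subgroups. Their $\Gamma$-fixed points generate the image of $\{\pm1\}^m$. Hence $T(F)/R=\Pi$ is the group of linear relations between the $\chi_i$, and it has order $2^{m-n}$.

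For $n=3$ and $m=5$ we get a $5$-dimensional torus with $r=4$. For $n=2$ and $m=3$, the torus $T\times T$ has dimension $6$ and $r=4$. In both cases Theorem~\ref{thm:laurent} applies.

These tori and all points of $T_0^\Gamma$ are defined over $k=\CC(x_1,\ldots,x_n)$. The image of $c$ over $k$ therefore maps onto the set of elements $[t]-[1]$ of $\FF_2[\Pi]$. This set is not a subgroup, so the image of $c$ over $k$ is not a subgroup either.
\end{proof}

\begin{thebibliography}{CTS87}

\bibitem[BM]{BM} P. Barquero, A. Merkurjev, \emph{Norm principle for reductive algebraic groups}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 123--137.

\bibitem[BK]{BK} M. Borovoi, B. Kunyavski\u\i, \emph{Arithmetical birational invariants of linear algebraic groups over two-dimensional geometric fields}, with an appendix by P. Gille, J. Algebra \textbf{276} (2004), 292--339.

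\bibitem[ChS]{ChS} T. Chang, T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. \textbf{100} (1974), 307--321.

\bibitem[ChM]{ChM} V. Chernousov, A. Merkurjev, \emph{$R$-equivalence and special unitary groups}, J. Algebra \textbf{209} (1998), 175--198.

\bibitem[CT05]{CT05} J.-L. Colliot-Th\'el\`ene, \emph{Un th\'eor\`eme de finitude pour le groupe de Chow des z\'ero-cycles d'un groupe alg\'ebrique lin\'eaire sur un corps $p$-adique}, Invent. Math. \textbf{159} (2005), 589--606.

\bibitem[CT08]{CT08} J.-L. Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. reine angew. Math. \textbf{618} (2008), 77--133.

\bibitem[CTHS]{CTHS} J.-L. Colliot-Th\'el\`ene, D. Harari, A. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005), 161--170.

\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992), 97--122.

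\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 175--229.

\bibitem[CTS81]{CTS81} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch}, Duke Math. J. \textbf{48} (1981), 421--447.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990, 241--249.

\bibitem[Gi]{Gi} P. Gille, \emph{La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

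\bibitem[Ka]{Ka} N. Karpenko, \emph{Weil transfer of algebraic cycles}, Indag. Math. \textbf{11} (2000), 73--86.

\bibitem[Kn]{Kn} M. Kneser, \emph{Galois-Kohomologie halbeinfacher algebraischer Gruppen \"uber $\mathfrak p$-adischen K\"orpern. II}, Math. Z. \textbf{89} (1965), 250--272.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. \textbf{150} (1999), 357--367.

\bibitem[Ku]{Ku} B. Kunyavski\u\i, \emph{Algebraic tori --- thirty years after}, arXiv:0712.4061.

\bibitem[Lia]{Lia} Y. Liang, \emph{Arithmetic of $0$-cycles on varieties defined over number fields}, Ann. Sci. \'Ecole Norm. Sup. \textbf{46} (2013), 35--56.

\bibitem[Li]{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[Me]{Me} A. Merkurjev, \emph{$R$-equivalence on three-dimensional tori and zero-cycles}, Algebra Number Theory \textbf{2} (2008), 69--89.

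\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[RY]{RY} Z. Reichstein, B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[SS]{SS} S. Saito, K. Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic fields}, Ann. of Math. \textbf{172} (2010), 1593--1639.

\bibitem[St]{St} A. Stavrova, \emph{Transfers for non-stable $K_1$-functors of classical type}, arXiv:1408.5398.

\end{thebibliography}

\end{document}
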